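\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\fL}{\mathcal L}
\newcommand{\T}{\mathcal T}
\newcommand{\Tb}{\overline{\mathcal T}}
\newcommand{\PX}{\mathcal P}
\newcommand{\U}{\mathcal U}
\newcommand{\A}{\mathcal A}
\newcommand{\cF}{\mathfrak f}
\newcommand{\cG}{\mathfrak g}
\newcommand{\dt}{\partial_t}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\smallskip\noindent$\diamond$ \textit{#1.}}

\title[Degenerate fully nonlinear MFGs of any order]{Strongly degenerate fully nonlinear mean field games with diffusions of any order}
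\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that mean field games with a controlled L\'evy diffusion have classical solutions without any ellipticity. The Hamiltonian may be flat on a half-line. The L\'evy operator may be local or nonlocal, of any order up to two, and arbitrarily degenerate. It only has to satisfy a sector-type condition, which holds for every symmetric operator. For strongly degenerate games such solutions were known only below order one. If the noise has infinite variation in every direction, the drift may be controlled too. Solutions are unique for strictly monotone couplings and for generic monotone ones. Without drift control, monotonicity and smoothness suffice when the Hamiltonian is strictly increasing or there is no running gain, and an example shows that uniqueness can fail otherwise. The main step is to exclude shocks in the Bellman equation, using a family of norms adapted to the L\'evy process.
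\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the fully nonlinear mean field game (MFG) system
\begin{equation}\label{mfg}
\left\{\begin{aligned}
&-\dt u-F(\fL u)-H(\nabla u)=\cF(m), && u(T)=\cG(m(T)),\\
&\dt m-\fL^*\big(F'(\fL u)\,m\big)+\operatorname{div}\big(\nabla H(\nabla u)\,m\big)=0, && m(0)=m_0,
\end{aligned}\right.
\end{equation}
on $\T\times\R^d$, where $\T=(0,T)$. Here $F$ is convex and non-decreasing, $H$ is convex (the main case is $H=0$), and $\fL$ generates a L\'evy process:
\[
\fL\phi(x)=c\cdot\nabla\phi(x)+\operatorname{tr}\big(aD^2\phi(x)\big)+\int\big(\phi(x+z)-\phi(x)-1_{B_1}(z)\,z\cdot\nabla\phi(x)\big)\,\nu(dz),
\]
with a symmetric matrix $a\ge0$ and $\int(1\wedge|z|^2)\,\nu(dz)<\infty$. Nothing is assumed to be elliptic. The derivative $F'$ may vanish on a half-line, $\nu$ may be singular, and $\fL$ may act in some directions only.

MFG systems describe Nash equilibria of games with many small identical players \cite{LL,HMC}. In \eqref{mfg}, which is due to Chowdhury, Jakobsen and Krupski \cite{CJK1}, each player decides how fast her own noise runs. For games with controlled diffusion, relaxed equilibria were constructed in \cite{La}, and PDE results for second-order problems can be found in \cite{IR,SS}. Degenerate diffusions that are not controlled were treated in \cite{CGPT}. In \cite{CJK1}, system \eqref{mfg} is solved by Schauder theory when $F'$ is bounded away from zero and $\fL$ is uniformly elliptic. The only classical theory we know for degenerate $F$ is \cite{CJK2}. There $H=0$, existence requires $\fL$ to have order less than one, and uniqueness requires an order below about $0.31$ at best.

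Order one is a real barrier. The feedback $F'(\fL u)$ is integrated against a measure $m$ that may be singular, so it has to make sense at every point. Below order one, $\fL u$ is continuous because $u$ inherits H\"older continuity from the data. From order one on, comparison arguments give only $\fL u\in L^\infty$, and for $\fL=\partial_{x_1}$ shocks do form. Our objective is to show that shocks cannot form once this kind of transport is excluded, and so to obtain a well-posedness theory for all orders.

For fixed $(f,g)=(\cF(m),\cG(m(T)))$, the first line of \eqref{mfg} is the Hamilton--Jacobi--Bellman (HJB) problem
\begin{equation}\label{hjb}
-\dt u-F(\fL u)-H(\nabla u)=f,\qquad u(T)=g .
\end{equation}
We prove that $\dt u$ and $F'(\fL u)$ are continuous. When $H=0$, the function $v=\fL u$ solves the filtration equation $-\dt v=\fL F(v)+\fL f$. For such equations, continuity of $F(v)$ is classical if $\fL=\Delta$ \cite{CE,Sa}, and it is known for kernels comparable to that of a fractional Laplacian \cite{PQR,ACM2}. Those proofs use the smoothing effect of $\fL$, which is not available here. We use semiconvexity of $u$ instead. The idea that semiconvexity in time leads to a continuous time derivative comes from parabolic obstacle problems \cite{ACM1,ACM3}. Our way of exploiting it is different. At a hypothetical corner of $u$, a chord and a tangent of $F$ produce an almost non-negative function that is positive at one point but has almost zero average along the L\'evy process. This is ruled out by measuring distances in a norm built from the process itself.

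With $b=F'(\fL u)$ and $\alpha=\nabla H(\nabla u)$, the second line of \eqref{mfg} is the Fokker--Planck (FP) problem
\begin{equation}\label{fp}
\dt m-\fL^*(bm)+\operatorname{div}(\alpha m)=0,\qquad m(0)=m_0 .
\end{equation}
We have no H\"older estimate for $b$, so the Holmgren method of \cite{CJK1,CJK2} does not apply. For $H=0$ we show instead that the optimality of $b$ prevents solutions from branching anywhere outside the set $\{b=0\}$.

Section \ref{s:main} states the results. Section \ref{s:ex} gives examples and shows where the results stop. Section \ref{s:prel} collects preliminaries. In Section \ref{s:mfg} we deduce well-posedness of \eqref{mfg} from two theorems on the separate equations. These are proved in Section \ref{s:hjb} (HJB) and Section \ref{s:fp} (FP).

\section{Main results}\label{s:main}

Let $Q=\Tb\times\R^d$, and let $\PX$ be the set of probability measures on $\R^d$ with the bounded-Lipschitz metric. We write $\U$ for the bounded uniformly continuous functions on $\R^d$. The space $\U^2$ consists of functions whose derivatives up to order two lie in $\U$, with norm $\|\phi\|_2=\|\phi\|_\infty+\|\nabla\phi\|_\infty+\|D^2\phi\|_\infty$. A function $\phi$ is semiconvex with constant $M$ if $\phi+\frac M2|x|^2$ is convex. We put $\langle f,m\rangle=\int_0^T\!\int f(t,x)\,m(t,dx)\,dt$. The symbol $\Psi$ of $\fL$ is defined by $\fL e^{i\xi\cdot x}=-\Psi(\xi)e^{i\xi\cdot x}$.

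We use the following assumptions.
\begin{description}
\item[(L)] There is $\kappa\ge0$ such that for every $\delta>0$ and some $C_\delta$,
\[
|\operatorname{Im}\Psi(\xi)|\le\kappa\operatorname{Re}\Psi(\xi)+\delta|\xi|+C_\delta\qquad\text{for all }\xi\in\R^d.
\]
\item[(A1)] $F\in C^1(\R)$ is convex, non-decreasing and non-constant.
\item[(A2)] Either $H=0$, or $H\in C^1(\R^d)$ is convex and
\begin{equation}\label{infvar}
e\cdot ae>0\quad\text{or}\quad\int_{B_1}|e\cdot z|\,\nu(dz)=\infty\qquad\text{for every }e\neq0 .
\end{equation}
\item[(A3)] $m_0\in\PX$.
\item[(A4)] $\cF:C(\Tb,\PX)\to C(\Tb,\U^2)$ and $\cG:\PX\to\U^2$ are continuous and have bounded ranges.
\item[(A5)] The couplings are monotone:
\[
\langle\cF(m_1)-\cF(m_2),m_1-m_2\rangle\le0,\qquad\int\big(\cG(\mu_1)-\cG(\mu_2)\big)\,d(\mu_1-\mu_2)\le0 .
\]
\item[(R)] $F'$ is locally Lipschitz on $\{F'>0\}$; $\fL\cG(\mu)$ is semiconvex for every $\mu$; and $\cF(m):\Tb\to\U^2$ is Lipschitz whenever $m:\Tb\to(\U^2)^*$ is.
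\end{description}
We call $\cF$ \emph{strictly monotone} if the first inequality in (A5) is strict for $m_1\ne m_2$. No moments of $\nu$ or $m_0$ are required.

\begin{definition}\label{d:class}
A \emph{classical solution} of \eqref{hjb} is a function $u\in C_b(Q)$ with $u(T)=g$ and $\dt u\in C_b(Q)$, such that $\fL u\in L^\infty(Q)$ in the sense of distributions and the equation holds a.e. If $H\ne0$ we also require $\nabla u\in C_b(Q)$.
\end{definition}

For such $u$ and continuous $f$, the equation shows that $w=F(\fL u)$ has a continuous version. So does $b=F'(\fL u)$, because $F'$ is a continuous function of $F$ (Lemma \ref{l:moll}). We always use these versions. If $F$ is strictly increasing, then $\fL u$ itself is continuous, as in \cite{CJK1,CJK2}. If $F$ has a flat part, continuity of $\fL u$ is not claimed on $\{b=0\}$, where its value affects neither equation.

\begin{definition}
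A \emph{very weak solution} of \eqref{fp} is a curve $m\in C(\Tb,\PX)$ such that
\[
\int\varphi(t)\,dm(t)-\int\varphi(0)\,dm_0=\int_0^t\!\!\int\big(\dt\varphi+b\fL\varphi+\alpha\cdot\nabla\varphi\big)\,dm(s)\,ds
\]
for all $t\in\Tb$ and $\varphi\in C_c^\infty(Q)$. A pair $(u,m)$ is a \emph{solution} of \eqref{mfg} if $u$ is a classical solution of the first equation and $m$ is a very weak solution of the second.
\end{definition}

\begin{theorem}\label{t:mfg}
Assume {\rm(L)} and {\rm(A1)--(A4)}. Then \eqref{mfg} has a solution. If {\rm(A5)} also holds, then:
\begin{enumerate}[\rm(i)]
\item the solution is unique when $\cF$ is strictly monotone;
\item for all $\varphi$ in a dense $G_\delta$ subset of $C(\Tb,C_0^2(\R^d))$, the system with $\cF+\varphi$ in place of $\cF$ has exactly one solution;
\item the solution is unique when $H=0$, {\rm(R)} holds, and either $F'>0$ on $\R$ or every $\cF(m)$ is independent of $x$.
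\end{enumerate}
\end{theorem}

\begin{remark}
(a) Condition (L) holds for all symmetric operators and for all operators in the existence theorems of \cite{CJK2} and in the two non-degenerate examples of \cite{CJK1}; see Section \ref{s:ex}. None of the conclusions restricts the order of $\fL$ from above.

(b) The last hypothesis in (iii) cannot be dropped (Proposition \ref{p:nonuniq}).

(c) Theorem \ref{t:mfg} does not contain the results of \cite{CJK2}. That paper allows H\"older data, needs no convexity for existence, and obtains uniqueness at small orders for degenerate $F$ with a non-strictly monotone running coupling.
\end{remark}

Theorem \ref{t:mfg} is proved in Section \ref{s:mfg}. It rests on the next two results.

\subsection*{Degenerate HJB equations have no shocks}

\begin{theorem}\label{t:hjb}
Assume {\rm(L)}, {\rm(A1)}, {\rm(A2)}, and let $(f,g)\in C(\Tb,\U^2)\times\U^2$.
\begin{enumerate}[\rm(i)]
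\item Problem \eqref{hjb} has a unique classical solution $u$. The norms $\|\fL u\|_\infty$ and $\|\nabla u\|_\infty$ are bounded uniformly over bounded sets of data.
\item If $(f_n,g_n)\to(f,g)$ in $C(\Tb,\U^2)\times\U^2$, then $F'(\fL u_n)\to F'(\fL u)$ and $\nabla H(\nabla u_n)\to\nabla H(\nabla u)$ locally uniformly in $\T\times\R^d$.
\item If $H=0$, $f:\Tb\to\U^2$ is Lipschitz and $\fL g$ is semiconvex, then there is $C_0$ such that $w=F(\fL u)$ satisfies
\begin{equation}\label{oneside}
w(t',x)\le w(t,x)+C_0(t'-t)\qquad\text{for }t\le t'.
\end{equation}
\end{enumerate}
\end{theorem}

\subsection*{FP equations with an optimal coefficient}

\begin{theorem}\label{t:fp}
Assume {\rm(L)}, {\rm(A1)}, {\rm(A3)}, and that $F'$ is locally Lipschitz on $\{F'>0\}$. Let $H$, $f$, $g$ be as in Theorem \ref{t:hjb}{\rm(iii)}, and let $b=F'(\fL u)$. If $\fL f\ge0$ in a neighbourhood of $\{b=0\}$ in $Q$, then \eqref{fp} with $\alpha=0$ has exactly one very weak solution.
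\end{theorem}

The condition on $\fL f$ is void if $b>0$. The proof shows that, even without it, the law of the underlying process is unique until the process reaches $\{b=0\}$.

\section{Admissible operators and examples of degenerate MFGs}\label{s:ex}

\subsection{Operators satisfying (L)}
The class defined by (L) is closed under sums. It contains the following operators.
\begin{enumerate}[(a)]
\item Every symmetric L\'evy operator, since then $\operatorname{Im}\Psi=0$. Examples are $\Delta$, $\partial_{x_1}^2$, $-(-\Delta)^\sigma$, sums of one-dimensional fractional Laplacians of different orders, and operators with a symmetric atomic L\'evy measure.
\item Every operator $\int(\phi(x+z)-\phi(x))\,\nu(dz)$ with $\int(1\wedge|z|)\,\nu(dz)<\infty$. Here $|\Psi(\xi)|\le\int\min(2,|\xi||z|)\,\nu(dz)=o(|\xi|)$. This covers \cite{CJK2}.
\item Every operator with $\operatorname{Re}\Psi(\xi)\ge C^{-1}|\xi|^{2\sigma}$ and $|\Psi(\xi)|\le C|\xi|^{2\sigma}$ for large $\xi$. This covers the non-degenerate examples of \cite{CJK1}.
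\end{enumerate}

For local operators ($\nu=0$), condition (L) means that $c$ lies in the range of $a$, and it cannot be weakened. Otherwise there is $e$ with $ae=0$ and $c\cdot e=1$. For $H=0$, $f=0$ and data depending only on $y=e\cdot x$, problem \eqref{hjb} becomes $-\dt u=F(\partial_yu)$. For $F(z)=e^z$, say, characteristics then cross for suitable smooth $g$. We do not claim that (L) is necessary for nonlocal operators.

\subsection{A strongly degenerate game of arbitrary order}
In \eqref{mfg} a player pays $F^*(\zeta)$ to run her noise at rate $\zeta\ge0$ and $H^*(\alpha)$ to use the drift $\alpha$, where $^*$ denotes the Legendre transform. The cost $\zeta^q/q$ gives $F(z)=\frac{q-1}q(z^+)^{q/(q-1)}$. Take this $F$ and
\[
\fL=-(-\Delta)^\sigma,\qquad\cF(m)(t)=f_0-K*m(t),\qquad\cG(\mu)=g_0-K*\mu,
\]
where $f_0,g_0\in C_b^\infty(\R^d)$ and $K$ is a real Schwartz function with $\widehat K\ge0$. Then (A4), (A5) and (R) hold. By Theorem \ref{t:mfg}, a solution exists for all $q>1$ and all $\sigma\in(0,1]$. It is unique if $\widehat K>0$. It is also unique if $\cF$ is replaced by $0$. For $\sigma\ge\frac12$, existence and the first uniqueness statement remain true with any convex $H\in C^1$.

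\subsection{Monotonicity alone does not give uniqueness}
The next example adapts Girsanov's non-unique diffusion \cite{Gi}.

\begin{proposition}\label{p:nonuniq}
Let $d\ge3$, $\fL=\Delta$, $F(z)=\frac12(z^+)^2$, $H=0$ and $m_0=\delta_0$. There are couplings satisfying {\rm(A4)}, {\rm(A5)} and {\rm(R)} for which \eqref{mfg} has more than one solution.
\end{proposition}

\begin{proof}
Take $0\le\chi\in C_c^\infty(\R^d)$ with $\chi=1$ on $B_1$, and put $b=|x|\chi$. This function is Lipschitz, semiconvex and compactly supported. Let $g\in\U^2$ be the Newtonian potential with $\Delta g=b$, and let $f=-b^2/2\in C_c^\infty$. Take $\cF\equiv f$ and $\cG\equiv g$. Then $u\equiv g$ solves \eqref{hjb}, $F'(\Delta u)=b$, and $m\equiv\delta_0$ solves \eqref{fp}.

Let $m_\delta$ solve \eqref{fp} with coefficient $b+\delta$. By Lemmas \ref{l:mart} and \ref{l:comp} below, a subsequence converges as $\delta\to0$ to a solution $m$ with coefficient $b$. The function $\phi_\delta=\chi\sqrt{|x|^2+\delta^2}$ satisfies $(b+\delta)\Delta\phi_\delta\ge d-1$ in $B_1$, and $(b+\delta)\Delta\phi_\delta\ge-C$ elsewhere. Hence
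\[
\int\phi_\delta\,dm_\delta(T)\ge\int_0^T\big((d-1)\,m_\delta(t,B_1)-C\,m_\delta(t,B_1^c)\big)\,dt .
\]
If $m\equiv\delta_0$, the limit reads $0\ge(d-1)T$. So $m$ is a second solution.
\end{proof}

\section{Preliminaries}\label{s:prel}

\subsection{L\'evy processes and semiconvex functions}
Let $X$ be the L\'evy process generated by $\fL$, with $X_0=0$ unless stated otherwise, and let $P_s\phi(x)=\E\phi(x+X_s)$. Let $Y$ be obtained from $X$ by deleting the jumps outside $B_1$. For $s\le1$,
\begin{equation}\label{Y}
\E Y_s=cs,\qquad\E|Y_s|^2\le Cs,\qquad\Prob(X_s\ne Y_s)\le Cs .
\end{equation}
The operator $\fL:\U^2\to\U$ is bounded. Fix a smooth $\vartheta$ with values in $[0,1]$, equal to $0$ on $B_1$ and to $1$ outside $B_2$, and put $\vartheta_n=\vartheta(\cdot/n)$. By dominated convergence,
\begin{equation}\label{cut}
\|\nabla\vartheta_n\|_\infty+\|\fL\vartheta_n\|_\infty\to0 .
\end{equation}
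A superscript $\delta$ denotes mollification in $x$; it commutes with $\fL$.

Let $\mathcal S_M$ be the class of functions on $\R^d$ that are bounded by $M$, Lipschitz with constant $M$, and semiconvex with constant $M$.

\begin{lemma}\label{l:semi}
Let $\phi\in\mathcal S_M$ and $s\le1$. With $C=C(M,\fL)$:
\begin{enumerate}[\rm(i)]
\item $P_s\phi-\phi\ge-Cs$;
\item if $\|\fL\phi\|_\infty\le M$, then $\E\phi(x+Y_s)-\phi(x)\le Cs$;
\item if $\|\fL\phi\|_\infty\le M$ and \eqref{infvar} holds, then $\phi$ is differentiable everywhere.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) and (ii) we may mollify $\phi$. The formula for $\fL$ gives $\fL\phi\ge-C$, hence (i). Dynkin's formula and \eqref{Y} give (ii).

For (iii), suppose that $p_1\ne p_2$ are subgradients at $x$, and put $e=p_1-p_2$. Then
\[
\phi(x+y)-\phi(x)\ge\tfrac12(p_1+p_2)\cdot y+\tfrac12|e\cdot y|-\tfrac M2|y|^2 .
\]
By (ii) and \eqref{Y}, $\E|e\cdot Y_s|\le Cs$. Summing over dyadic partitions of $[0,1]$ shows that $e\cdot Y$ has finite variation. This contradicts \eqref{infvar} by \cite[Theorem 21.9]{Sato}.
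\end{proof}

For a Lipschitz function $u$ on $Q$ and $s<t$, put $D[s,t]=(u(s)-u(t))/(t-s)$, the time average of $-\dt u$. Let $\omega$ be a modulus, that is, a non-decreasing function with $\omega(0+)=0$. As in \cite{CS}, we call $u$ \emph{semiconvex in time} with modulus $\omega$ if
\[
D[t_2,t_3]\le D[t_1,t_2]+\omega(t_3-t_1)\qquad\text{for }t_1<t_2<t_3 .
\]

\begin{lemma}\label{l:time}
For such $u$, the limits $\overline p=\lim_{h\downarrow0}D[t-h,t]$ and $\underline p=\lim_{h\downarrow0}D[t,t+h]$ exist everywhere in $\T\times\R^d$, and
\begin{equation}\label{sandwich}
D[t,t+h]-\omega(h)\le\underline p(t)\le\overline p(t)\le D[t-h,t]+\omega(h).
\end{equation}
The function $\overline p$ is upper semicontinuous and $\underline p$ is lower semicontinuous. Suppose that $u_n\to u$ locally uniformly, with a common modulus, and that $(t_n,x_n)\to(t,x)$, where $\overline p(t,x)=\underline p(t,x)$. Then $\overline p_n(t_n,x_n)$ and $\underline p_n(t_n,x_n)$ converge to this value.
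\end{lemma}

\begin{proof}
For $h'<h$, the quotient $D[t,t+h]$ is a convex combination of $D[t,t+h']$ and $D[t+h',t+h]$. So $D[t,t+h]\le D[t,t+h']+\omega(h)$. Thus $\underline p$ exists and the first inequality holds. The last inequality is symmetric, and the middle one follows from the definition. The other claims follow from \eqref{sandwich} by passing to the limit for fixed $h$ and then letting $h\to0$.
\end{proof}

\subsection{Classical solutions}
In this subsection (A1) and (A2) hold and the data are bounded and continuous.

\begin{lemma}\label{l:moll}
On every compact interval, $F'=\Phi\circ F$ with $\Phi$ continuous. If $u$ is a classical solution of \eqref{hjb}, then, boundedly and locally uniformly on $Q$,
\[
F(\fL u^\delta)\to w,\qquad F'(\fL u^\delta)\to b,\qquad\dt u^\delta+F(\fL u^\delta)+H(\nabla u^\delta)+f\to0 .
\]
\end{lemma}

\begin{proof}
The function $F$ is injective except on $\{F'=0\}$. So $\Phi$ is well defined, and it is continuous by compactness. Let $R=\|\fL u\|_\infty$ and $\eta>0$. Near a point $(t_0,x_0)$, the function $\fL u$ takes its values a.e. in the closed \emph{interval} $\{|z|\le R:|F(z)-w(t_0,x_0)|\le\eta\}$. For small $\delta$, the continuous function $\fL u^\delta$ takes its values in the same interval on a smaller neighbourhood. This gives the first limit, and the other two follow.
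\end{proof}

\begin{lemma}\label{l:comparison}
Classical solutions $u_i$ with data $(f_i,g_i)$, $i=1,2$, satisfy
\[
\|u_1-u_2\|_\infty\le\|g_1-g_2\|_\infty+T\|f_1-f_2\|_\infty .
\]
\end{lemma}

\begin{proof}
Let $K>\|u_1-u_2\|_\infty$, $\eta>0$, and
\[
\Theta=u_1^\delta-u_2^\delta-K\vartheta_n-(\|f_1-f_2\|_\infty+\eta)(T-t).
\]
If $\sup\Theta>\|g_1-g_2\|_\infty$, the supremum is attained at a point with $t<T$ and $|x|\le2n$. There $\dt\Theta\le0$, $\nabla\Theta=0$ and $\fL\Theta\le0$. By Lemma \ref{l:moll},
\[
\eta\le CK\big(\|\nabla\vartheta_n\|_\infty+\|\fL\vartheta_n\|_\infty\big)+o(1)\qquad\text{as }\delta\to0 .
\]
By \eqref{cut} this is false for large $n$ and then small $\delta$. Let $\delta\to0$, $n\to\infty$, $\eta\to0$, and exchange $u_1$ and $u_2$.
\end{proof}

We shall use the Fenchel gap $\mathcal E(z,\beta)=F(z)+F^*(\beta)-\beta z\ge0$. For $z$ in a compact interval $I$ and $\beta\in F'(I)$, it is continuous, and it vanishes exactly when $\beta=F'(z)$. By Lemma \ref{l:moll} and compactness, at every point of $Q$,
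\begin{equation}\label{gap}
\mathcal E(\fL u^\delta,b)\to0,\qquad\liminf_{\delta\to0}\mathcal E(\fL u^\delta,\beta)>0\quad\text{if }\beta\in F'(\R)\setminus\{b\}.
\end{equation}

\subsection{FP equations}
Let $b\ge0$ and $\alpha$ be bounded and continuous on $Q$, and put $\mathcal G=\dt+b\fL+\alpha\cdot\nabla$. Let $C_b^{1,2}$ be the space of $\varphi$ with $\varphi,\dt\varphi,\nabla\varphi,D^2\varphi\in C_b(Q)$. By cut-off and mollification, very weak solutions may be tested with any $\varphi\in C_b^{1,2}$. A \emph{martingale solution} is a c\`adl\`ag process $Z$ with $Z_0\sim m_0$ such that $\varphi(t,Z_t)-\int_0^t\mathcal G\varphi(s,Z_s)\,ds$ is a martingale for all $\varphi\in C_b^{1,2}$. All filtrations satisfy the usual conditions.

\begin{lemma}\label{l:mart}
Martingale solutions exist. The very weak solutions of \eqref{fp} are exactly their flows of marginal laws.
\end{lemma}

\begin{proof}
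Extend the coefficients to $E=[0,\infty)\times\R^d$, constantly in time after $T$. The operator $\mathcal G$ maps the dense algebra $C_c^\infty(E)$ into $C_0(E)$ and satisfies the positive maximum principle. It is conservative by \eqref{cut}. For such an operator the martingale problem has a solution for every initial law \cite[Theorem 4.5.4]{EK}. Every probability solution of its forward equation is the flow of marginals of a solution of the martingale problem \cite[Section 2]{Ku}. Solutions have c\`adl\`ag versions in $E$ \cite[Section 4.3]{EK}. We apply the second statement to $\delta_t\otimes m(t)$, continued past $T$ by means of the first.
\end{proof}

Let $\mathcal K_B$ be the set of $m\in C(\Tb,\PX)$ with $m(0)=m_0$ such that
\[
\Big|\int\phi\,d\big(m(t)-m(s)\big)\Big|\le B\big(\|\fL\phi\|_\infty+\|\nabla\phi\|_\infty\big)|t-s|\qquad\text{for all }\phi\in\U^2 .
\]

\begin{lemma}\label{l:comp}
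The set $\mathcal K_B$ is convex and compact. It contains all solutions of \eqref{fp} with $b,|\alpha|\le B$. If such solutions converge, and their coefficients converge locally uniformly in $\T\times\R^d$, then the limit solves the limit problem.
\end{lemma}

\begin{proof}
The set is clearly convex and closed. The choice $\phi=\vartheta_n$ and \eqref{cut} give uniform tightness. Mollifying bounded Lipschitz functions gives equicontinuity, so the Arzel\`a--Ascoli theorem applies. The remaining claims follow from the weak formulation, tightness and dominated convergence.
\end{proof}

\section{Proof of Theorem \ref{t:mfg}---well-posedness}\label{s:mfg}

In this section we take Theorems \ref{t:hjb} and \ref{t:fp} for granted. The overall scheme is that of \cite{LL,CJK1}.

\subsection{Existence}
By (A4) and Theorem \ref{t:hjb}(i), the coefficients $b$ and $\alpha$ obtained from the data $(\cF(m),\cG(m(T)))$ are bounded by a constant $B$ that does not depend on $m$. To $m\in\mathcal K_B$ assign the set of solutions of \eqref{fp} with these coefficients. By Lemmas \ref{l:mart} and \ref{l:comp}, this is a non-empty convex subset of $\mathcal K_B$. By (A4), Theorem \ref{t:hjb}(ii) and Lemma \ref{l:comp}, the assignment has a closed graph. The Kakutani--Fan--Glicksberg theorem gives a fixed point, which yields a solution of \eqref{mfg}.

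\subsection{Uniqueness}
We first check that the Lasry--Lions computation is valid for our solutions.

\begin{lemma}\label{l:LL}
For $i=1,2$, let $u_i$ be a classical solution with data $(f_i,g_i)$. Let $m_i$ solve \eqref{fp} with the corresponding coefficients $b_i,\alpha_i$ and the same $m_0$. Then
\[
I=\langle f_1-f_2,m_1-m_2\rangle+\int(g_1-g_2)\,d(m_1-m_2)(T)\ge0 .
\]
If $I=0$, then $b_1=b_2$ a.e. with respect to $m_2(t,dx)\,dt$.
\end{lemma}

\begin{proof}
Test the equation for $m_j$ with $u_i^\delta$ and use Lemma \ref{l:moll}. This gives
\[
\int u_i(0)\,dm_0=\int g_i\,dm_j(T)+\big\langle f_i-F^*(b_j)-H^*(\alpha_j),m_j\big\rangle+E_{ij},
\]
where
\[
E_{ij}=\lim_{\delta\to0}\big\langle\mathcal E(\fL u_i^\delta,b_j)+H(\nabla u_i^\delta)+H^*(\alpha_j)-\alpha_j\cdot\nabla u_i^\delta,\ m_j\big\rangle\ge0 .
\]
By \eqref{gap}, $E_{11}=E_{22}=0$. Combining the four identities gives $I=E_{12}+E_{21}$. If $E_{12}=0$, then Fatou's lemma and \eqref{gap} give the last claim.
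\end{proof}

For two solutions of \eqref{mfg}, assumption (A5) gives $I\le0$, so $I=0$. By Lemma \ref{l:comparison} it suffices to prove $m_1=m_2$.

\step{Part {\rm(i)}} If $m_1\ne m_2$, strict monotonicity gives $I<0$, a contradiction.

\step{Part {\rm(ii)}} We use the standard argument that monotone operators are generically single-valued, cf.~\cite{Ke}. Let $S(\varphi)$ be the set of equilibrium flows for the coupling $\cF+\varphi$. By Lemma \ref{l:LL} and (A5),
\[
\langle\varphi_1-\varphi_2,m_1-m_2\rangle\ge0\qquad\text{for }m_i\in S(\varphi_i).
\]
Let $(e_k)$ be dense in $C(\Tb,C_0^2)$. Let $N_{k,n}$ be the set of $\varphi$ for which some $m_1,m_2\in S(\varphi)$ satisfy $\langle e_k,m_1-m_2\rangle\ge1/n$. This set is closed, by Theorem \ref{t:hjb}(i), (ii) and Lemma \ref{l:comp}. The set-valued map $\lambda\mapsto\langle e_k,S(\varphi+\lambda e_k)\rangle$ is bounded and monotone. So $N_{k,n}$ meets each line parallel to $e_k$ in a finite set, and is therefore nowhere dense. Outside $\bigcup_{k,n}N_{k,n}$ the set $S(\varphi)$ is a singleton. Baire's theorem concludes the proof.

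\step{Part {\rm(iii)}} By Lemma \ref{l:LL}, both $m_1$ and $m_2$ solve \eqref{fp} with coefficient $b_1$. Since $m_1\in\mathcal K_B$, assumption (R) shows that $(f_1,g_1)$ is as in Theorem \ref{t:hjb}(iii). Moreover, either $b_1>0$ or $\fL f_1=0$. Theorem \ref{t:fp} gives $m_1=m_2$. \qed

\section{Proof of Theorem \ref{t:hjb}---absence of shocks}\label{s:hjb}

\subsection{Norms adapted to the process}
For $s\in(0,1]$ define a norm $N_s$ on $\R^d$ and its dual norm by
\[
N_s(\xi)=\E|\xi\cdot Y_s|+s|\xi|,\qquad\|y\|_s=\sup\{\xi\cdot y:N_s(\xi)\le1\}.
\]
The unit ball of $\|\cdot\|_s$ takes the place of the ball of radius $s^{1/(2\sigma)}$ from the scale-invariant theory. The first lemma says that time difference quotients of our solutions are Lipschitz in this norm. The second says that the process visits small balls in this norm. Only the second uses (L).

\begin{lemma}\label{l:lip}
Let $\phi_1,\phi_2\in\mathcal S_M$ satisfy $\|\fL\phi_i\|_\infty\le M$ and $\|\phi_1-\phi_2\|_\infty\le Ms$. Then $\psi=\phi_1-\phi_2$ satisfies
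\[
|\psi(x+y)-\psi(x)|\le Cs\|y\|_s\qquad\text{for all }x,y,
\]
where $C$ depends only on $M$ and $\fL$.
\end{lemma}

\begin{proof}
By mollification we may assume that the $\phi_i$ are smooth. For $\phi=\phi_i$ put
\[
\Gamma_x(y)=\phi(x+y)-\phi(x)-\nabla\phi(x)\cdot y+\tfrac M2|y|^2 .
\]
This is a non-negative convex function of $y$ with $\Gamma_x(0)=0$. By Lemma \ref{l:semi}(ii) and \eqref{Y}, $\E\Gamma_x(Y_s)\le Cs$. If $\chi$ is a random variable with values in $[0,1]$, Jensen's inequality gives
\[
\Gamma_x\big(\E[\chi Y_s]\big)\le\E\Gamma_x(\chi Y_s)\le\E\Gamma_x(Y_s)\le Cs .
\]
Also $\Gamma_x(y)\le Cs$ for $|y|\le s$, because $\phi$ is Lipschitz. Both bounds hold for every $x$.

The function $\Theta(y)=\sup_x\big(\Gamma_x(y)+\Gamma_x(-y)\big)$ is convex and even. From the identity
\[
\Gamma_x(y/2)+\Gamma_x(-y/2)=\Gamma_{x-y/2}(y)-2\Gamma_{x-y/2}(y/2)
\]
we get $\Theta(y/2)\le\sup_x\Gamma_x(y)$. Comparing support functions, the unit ball of $\|\cdot\|_s$ is the closure of the set of points
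\[
\E[\chi_1Y_s]-\E[\chi_2Y_s]+y',\qquad0\le\chi_1,\chi_2\le1,\quad|y'|\le s .
\]
By convexity and evenness, $\Theta(y)\le Cs$ whenever $\|y\|_s\le\frac16$.

For such $y$ we therefore have $0\le\Gamma_x(y)\le Cs$, for both $\phi_1$ and $\phi_2$. Subtracting gives $|\psi(x+y)-\psi(x)-\nabla\psi(x)\cdot y|\le Cs$. Since $|\psi|\le Ms$, it follows that $|\nabla\psi(x)\cdot y|\le Cs$. By homogeneity, $|\nabla\psi(x)\cdot y|\le Cs\|y\|_s$ for all $x$ and $y$.
\end{proof}

\begin{lemma}\label{l:ball}
Assume {\rm(L)}. For all $\eps,\zeta>0$,
\[
\liminf_{s\to0}\int_1^2\Prob\big(\|X_{\zeta rs}\|_s\le\eps\big)\,dr>0 .
\]
\end{lemma}

\begin{proof}
By \eqref{Y} we may replace $X$ by $Y$. The symbol $\Psi_0$ of $Y$ differs from $\Psi$ by a bounded function, so it also satisfies (L). By John's ellipsoid theorem there are invertible matrices $J_s$ with $|J_sy|\le\|y\|_s\le\sqrt d\,|J_sy|$. By duality $N_s(J_s^T\xi)\le|\xi|$, and so
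\begin{equation}\label{john}
\E|\xi\cdot J_sY_s|\le|\xi|,\qquad s|J_s^T\xi|\le|\xi| .
\end{equation}

Take a sequence $s\to0$ along which the lower limit is attained. By \eqref{john} the laws of $J_sY_s$ are tight, so we may assume that they converge. The limit is infinitely divisible, and its exponent is $\Psi_\infty(\xi)=\lim s\Psi_0(J_s^T\xi)$ \cite[Lemmas 7.7, 7.8]{Sato}. Hence $J_sY_{rs}$ converges in law to $X^\infty_r$ for every $r>0$, where $X^\infty$ is the L\'evy process with symbol $\Psi_\infty$. By (L) and \eqref{john},
\[
|\operatorname{Im}s\Psi_0(J_s^T\xi)|\le\kappa\operatorname{Re}s\Psi_0(J_s^T\xi)+\delta|\xi|+sC_\delta .
\]
Letting $s\to0$ and then $\delta\to0$ gives $|\operatorname{Im}\Psi_\infty|\le\kappa\operatorname{Re}\Psi_\infty$.

Choose $\varphi\in C_c^\infty(B_{\eps/\sqrt d})$ with $0\le\varphi\le1$ and $\varphi(0)=1$, and write $\varphi(y)=\int\hat\varphi(\xi)e^{i\xi\cdot y}\,d\xi$. The function
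\[
G(r)=\E\varphi(X_r^\infty)=\int\hat\varphi(\xi)\,e^{-r\Psi_\infty(\xi)}\,d\xi
\]
extends holomorphically to the sector $\kappa|\operatorname{Im}r|<\operatorname{Re}r$, because $\operatorname{Re}(r\Psi_\infty)\ge0$ there. It is non-negative for real $r>0$, and $G(0+)=1$. So it cannot vanish on an interval. The lower limit in question is at least $\int_1^2G(\zeta r)\,dr>0$.
\end{proof}

\subsection{Semiconvex solutions have no corners in time}

\begin{proposition}\label{p:corner}
Assume {\rm(L)} and {\rm(A1)}. Let $u$ be Lipschitz on $Q$ and semiconvex in time, with $u(t)\in\mathcal S_M$ and $\|\fL u(t)\|_\infty\le M$ for all $t$. Suppose that $-\dt u=F(\fL u)+k$ a.e., where $k\in C_b(Q)$. Then $\dt u$ exists and is continuous in $\T\times\R^d$.
\end{proposition}

\begin{proof}
By Lemma \ref{l:time} it suffices to show that $\overline p=\underline p$. Suppose that
\[
p_0:=\overline p(t_0,x_0)=\underline p(t_0,x_0)+2\eta\qquad\text{with }\eta>0 .
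\]

\step{Step 1. Two linear inequalities} Averaging the equation in time shows that $F(-M)\le\underline p-k\le\overline p-k\le F(M)$ everywhere. Hence $w_0:=p_0-k(t_0,x_0)$ lies in $(F(-M),F(M)]$, and $w_0=F(z_0)$ for some $z_0\in(-M,M]$. Put
\[
\lambda=\frac{F(z_0)-F(-M)}{z_0+M}>0,\qquad\zeta=F'(z_0)\ge\lambda .
\]
A convex function lies above its tangents and below its chords. Thus, for $z\ge-M$,
\[
w_0+\zeta(z-z_0)\le F(z)\le w_0+\lambda(z-z_0)+(F(z)-w_0)^+ .
\]
Since $F(\fL u)=\overline p-k$ a.e., we obtain, almost everywhere,
\begin{align*}
-\dt u-\lambda\fL u&\le w_0-\lambda z_0+k+(\overline p-k-w_0)^+,\\
-\dt u-\zeta\fL u&\ge w_0-\zeta z_0+k .
\end{align*}
The right-hand sides are bounded. They are continuous at $(t_0,x_0)$, because $\overline p$ is upper semicontinuous. Their values there are $p_0-\lambda z_0$ and $p_0-\zeta z_0$.

Mollify both inequalities in $(t,x)$, apply Dynkin's formula, and remove the mollification. Since $X_s\to0$ in probability, we find as $s\downarrow0$ that
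\begin{align}
u(t_0-s,x_0)&\le P_{\lambda s}u(t_0)(x_0)+s(p_0-\lambda z_0)+o(s),\label{back}\\
u(t_0,x_0)&\ge P_{\zeta s}u(t_0+s)(x_0)+s(p_0-\zeta z_0)-o(s).\label{forw}
\end{align}

\step{Step 2. A function with small averages} By the definition of $p_0$, the left-hand side of \eqref{back} equals $u(t_0,x_0)+sp_0+o(s)$. Replacing $s$ by $\zeta s/\lambda$, we get
\[
P_{\zeta s}u(t_0)(x_0)\ge u(t_0,x_0)+\zeta sz_0-o(s).
\]
Add this to \eqref{forw}. With $q_s=p_0-D[t_0,t_0+s]$, the result is $\E q_s(x_0+X_{\zeta s})\le o(1)$.

The functions $q_s$ are uniformly bounded. By \eqref{sandwich}, $q_s(x)\ge p_0-\overline p(t_0,x)-\omega(s)$. So the negative part of $q_s(x)$ tends to zero as $(s,x)\to(0,x_0)$. Consequently,
\begin{equation}\label{small}
\E\,q_s^+(x_0+X_{\zeta s})\to0\qquad\text{as }s\to0 .
\end{equation}

\step{Step 3. Contradiction} On the other hand, $q_s(x_0)\to2\eta$. Lemma \ref{l:lip}, applied to $u(t_0+rs)$ and $u(t_0)$ with a larger $M$, gives
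\[
|q_{rs}(x_0+y)-q_{rs}(x_0)|\le C\|y\|_s\qquad\text{for }r\in[1,2].
\]
So there is $\eps>0$ such that $q_{rs}(x_0+y)\ge\eta$ whenever $\|y\|_s\le\eps$, $r\in[1,2]$ and $s$ is small. Then \eqref{small} gives $\int_1^2\Prob(\|X_{\zeta rs}\|_s\le\eps)\,dr\to0$. This contradicts Lemma \ref{l:ball}.
\end{proof}

\subsection{Construction of the solution}
Uniqueness follows from Lemma \ref{l:comparison}. It remains to construct a solution to which Proposition \ref{p:corner} applies. We obtain semiconvexity in the usual way, by comparing the solution with its translates (cf.~\cite{Kr}).

Let $M=\|g\|_2+(1+T)\sup_t\|f(t)\|_2$. Constants denoted by $C$ depend only on $M$, $T$, $F$, $H$ and $\fL$. Let $\omega_f$ be the modulus of continuity of $f:\Tb\to\U^2$.

\step{Step 1. A monotone approximation} Let
\[
\tilde H(p)=\sup_{|p'|\le M}\big(H(p')+\nabla H(p')\cdot(p-p')\big).
\]
This convex function equals $H$ on $\overline B_M$ and has a finite Lipschitz constant $\Lambda$. Let $H_\eps$ be its mollification, $\eps\le1$. Let $\nabla_\eps$ be the centred difference gradient with step $\eps$, and let $\fL_\eps=(P_\eps-I)/\eps$. Define
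\begin{align*}
\hat H_\eps[\phi]&=H_\eps(\nabla_\eps\phi)+\frac\Lambda{2\eps}\sum_{i=1}^d\big(\phi(\cdot+\eps e_i)+\phi(\cdot-\eps e_i)-2\phi\big),\\
\mathcal H_\eps[\phi]&=F(\fL_\eps\phi)+\hat H_\eps[\phi].
\end{align*}
If $H=0$, then $\hat H_\eps=0$. Note that $\fL_\eps\phi=\frac1\eps\int_0^\eps P_r\fL\phi\,dr$ for $\phi\in\U^2$.

The map $\mathcal H_\eps:\U\to\U$ is $C^1$ and Lipschitz on bounded sets. Let $u=u_\eps$ solve the ordinary differential equation $-\dt u=\mathcal H_\eps[u]+f$, $u(T)=g$, in $\U$. Put $v=\fL_\eps u$. The derivative of $\mathcal H_\eps$ at $u(t)$ is
\[
\A\phi=F'(v)\fL_\eps\phi+\sum_{i,\pm}\frac{\Lambda\pm\partial_iH_\eps(\nabla_\eps u)}2\cdot\frac{\phi(\cdot\pm\eps e_i)-\phi}\eps .
\]
By convexity,
\begin{equation}\label{convex}
\mathcal H_\eps[u]-\mathcal H_\eps[\psi]\le\A(u-\psi)\qquad\text{for all }\psi\in\U .
\end{equation}
The coefficients of $\A$ are non-negative, so $\A\phi\le\lambda(\sup_x\phi-\phi)$ for some constant $\lambda$. The integrating factor $e^{-\lambda t}$ and Gronwall's lemma give a maximum principle:
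\begin{equation}\label{mp}
-\dt\phi\le\A\phi+K\ \text{ on }[t_1,t_2]\quad\Longrightarrow\quad\sup_x\phi(t_1)\le\sup_x\phi(t_2)+K(t_2-t_1).
\end{equation}
The same holds for the derivative of $\mathcal H_\eps$ at any other point.

\step{Step 2. Estimates in space} Take $\psi=0$ in \eqref{convex}, and use also the corresponding inequality for the derivative at $0$. Then \eqref{mp} gives $|u|\le C$, so $u$ exists on all of $\Tb$. Next apply \eqref{convex} and \eqref{mp} to $u-u(\cdot+y)$ and to $2u-u(\cdot+y)-u(\cdot-y)$. This shows that $u(t)$ is Lipschitz and semiconvex, both with constant $M$. In particular $|\hat H_\eps[u]|\le C_1$ for some $C_1\le C$, and $v\ge-C$ by Lemma \ref{l:semi}(i).

\step{Step 3. Upper bound on $v$} The function $W=\mathcal H_\eps[u]=-\dt u-f$ is $C^1$ in time, and
\begin{equation}\label{W}
-\dt W=\A W+\A f .
\end{equation}
Fix $z_*$ with $F'(z_*)>0$. Define the Lipschitz function $z(t)\ge z_*$ by
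\[
F(z(t))=\max\big\{\sup_xW(t)+C_1,\ F(z_*)\big\}.
\]
Then $v\le z(t)$, and hence $|\A f|\le C(1+F'(z(t)))$. Applying \eqref{mp} to \eqref{W} on short intervals gives $-F'(z)z'\le C(1+F'(z))$ a.e. Therefore $-z'\le C(1+1/F'(z_*))$. Since $z(T)\le C$, we conclude that
\begin{equation}\label{bounds}
|v|+|\dt u|\le C,\qquad|\A\phi|\le C\|\phi\|_2\quad\text{for }\phi\in\U^2 .
\end{equation}

\step{Step 4. Semiconvexity in time} The functions $W(T)=\mathcal H_\eps[g]$ are bounded and uniformly equicontinuous. Let $\psi=W(T)^\delta$. Applying \eqref{mp} to $\pm(W-\psi)$, and using \eqref{W} and \eqref{bounds}, we get
\[
\|W(t)-W(T)\|_\infty\le2\|W(T)-\psi\|_\infty+C\delta^{-2}(T-t).
\]
Optimizing in $\delta$ gives a modulus $\omega_0$, independent of $\eps$, with
\begin{equation}\label{term}
\|W(t)-W(T)\|_\infty\le\omega_0(T-t).
\end{equation}
Put
\[
\omega_\eps(h)=\sup\{W(t',x)-W(t,x):T-h\le t\le t'\le T,\ x\in\R^d\}\le2\omega_0(h).
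\]

Let $\bar f(t)=\int_t^Tf(s)\,ds$ and $U=u-\bar f$, so that $-\dt U=W$. For $h$ of either sign, and $t,t+h\in\Tb$, consider
\[
\phi_h(t)=U(t)+h\,\dt U(t)-U(t+h).
\]
By \eqref{convex} and \eqref{bounds},
\begin{align*}
-\dt\phi_h&=\mathcal H_\eps[u(t)]+h\A\dt u(t)-\mathcal H_\eps[u(t+h)]\\
&\le\A\big(u(t)+h\,\dt u(t)-u(t+h)\big)\le\A\phi_h+C|h|\,\omega_f(|h|).
\end{align*}
We have $\phi_h(t)=\int_t^{t+h}(W(s)-W(t))\,ds$. At the last admissible time $t=T-h^+$, this is at most $|h|\,\omega_\eps(|h|)$. So \eqref{mp} gives $\phi_h\le|h|(\omega_\eps+C\omega_f)(|h|)$ at all admissible times. For $h>0$ we have $\phi_h(t)+\phi_{-h}(t+h)=h(W(t+h)-W(t))$. Hence
\begin{equation}\label{Wmono}
W(t+h)\le W(t)+2\omega_\eps(h)+C\omega_f(h).
\end{equation}
Since $-\dt u=W+f$, the functions $u_\eps$ are semiconvex in time with the common modulus $4\omega_0+C\omega_f$.

\step{Step 5. Passage to the limit} Along a subsequence, $u_\eps$ converges locally uniformly to a function, now called $u$, with the same Lipschitz and semiconvexity bounds. For $\phi\in C_c^\infty$ we have $\fL_\eps^*\phi\to\fL^*\phi$ in $L^1$. So $\fL_\eps u_\eps\to\fL u$ weakly-$*$, and $\|\fL u(t)\|_\infty\le C$ for all $t$.

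If $H\ne0$, then $u(t)$ is differentiable by Lemma \ref{l:semi}(iii). At a point where a locally uniform limit of convex functions is differentiable, their subgradients and difference quotients converge to its gradient. Hence $\nabla u\in C_b(Q)$, and $\hat H_\eps[u_\eps]\to H(\nabla u)$ pointwise.

By Lemma \ref{l:time}, $\dt u_\eps\to\dt u$ a.e. Thus $F(\fL_\eps u_\eps)$ converges boundedly and a.e. to $w:=-\dt u-f-H(\nabla u)$. We identify $w$ by Minty's argument. For every $z\in\R$ we have $(F(\fL_\eps u_\eps)-F(z))(\fL_\eps u_\eps-z)\ge0$. In the limit, $(w-F(z))(\fL u-z)\ge0$ a.e. Using all rational $z$ gives $w=F(\fL u)$ a.e.

Proposition \ref{p:corner}, with $k=f+H(\nabla u)$, now shows that $\dt u$ is continuous in $\T\times\R^d$. It is continuous up to $t=T$ by \eqref{term}, because $\mathcal H_\eps[g]\to F(\fL g)+H(\nabla g)$ uniformly. To reach $t=0$, carry out the construction on $[-1,T]$, with $f(t)=f(0)$ for $t<0$. This proves (i).

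\step{Step 6. Proof of {\rm(ii)} and {\rm(iii)}} In (ii), $u_n\to u$ uniformly by Lemma \ref{l:comparison}. A convergent sequence of data admits common $M$, $\omega_f$ and $\omega_0$. So $\dt u_n\to\dt u$ locally uniformly in $\T\times\R^d$, by Lemma \ref{l:time}. If $H\neq0$, semiconvexity gives the same for the gradients. By the equation, $F(\fL u_n)\to F(\fL u)$ locally uniformly, and we compose with $\Phi$.

In (iii), $\fL g$ is bounded and semiconvex, hence Lipschitz, so it lies in some $\mathcal S_{M'}$. So does $v(T)=\fL_\eps g$, which is an average of its translates. By convexity of $F$ and Lemma \ref{l:semi}(i), at time $T$ we have $\fL_\eps W=\fL_\eps F(v)\ge F'(v)\fL_\eps v\ge-C'$. Then \eqref{W} gives $\dt W(T)\le C''$, with $C''\ge0$ independent of $\eps$. Since $W\in C^1(\Tb,\U)$, we get $\limsup_{h\to0}\omega_\eps(h)/h\le C''$ for each fixed $\eps$. Divide \eqref{Wmono} by $h$ and let $h\to0$. As $f$ is Lipschitz in time, this gives $\dt W\le C_0$ uniformly in $\eps$. Letting $\eps\to0$ yields \eqref{oneside}. \qed

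\section{Proof of Theorem \ref{t:fp}---no branching outside $\{b=0\}$}\label{s:fp}

By Lemma \ref{l:mart}, it suffices to show that all martingale solutions have the same marginals on $[0,T']$, for every $T'<T$. As in \cite[Chapter 6]{EK} and \cite{DGPR}, we write a solution as a time-changed L\'evy process and study the inverse clock. In \cite{DGPR} uniqueness of the clock comes from a Lipschitz condition in time. We only have the one-sided bound \eqref{oneside}, and we combine it with a martingale property of $w$. One-sided bounds also drive the uniqueness arguments for first-order games with common noise in \cite{CaSo}.

\begin{lemma}\label{l:wmart}
Let $Z$ be an adapted c\`adl\`ag process, and let $\tau_r=\int_0^r\gamma_s\,ds\le T'$, where $\gamma\ge0$ is bounded and progressively measurable. Suppose that
\[
\varphi(\tau_r,Z_r)-\int_0^r\gamma_s\,(\dt\varphi+b\fL\varphi)(\tau_s,Z_s)\,ds
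\]
is a martingale for all $\varphi\in C_b^{1,2}$. Then $w(\tau_r,Z_r)+\int_0^r\gamma_s\,(b\fL f)(\tau_s,Z_s)\,ds$ is a martingale.
\end{lemma}

\begin{proof}
Extend $f$ and $u$ to $[-1,T]$ as in Section \ref{s:hjb}. Let $U=u-\bar f$ and let $|h|$ be small. For $\varphi(t,x)=U^\delta(t+h,x)$ and $t\le T'$, Lemma \ref{l:moll} gives
\[
\dt\varphi+b\fL\varphi=F^*(b)-b\,\fL\bar f(t+h)-\mathcal E\big(\fL u^\delta(t+h),b\big)+o(1).
\]
Here $b$ is evaluated at $(t,x)$, and $o(1)$ tends to zero boundedly and pointwise as $\delta\to0$. Put $b_s=b(\tau_s,Z_s)$. Since $\mathcal E\ge0$, the process
\[
S^h_r=U(\tau_r+h,Z_r)+\int_0^r\gamma_s\big(b_s\,\fL\bar f(\tau_s+h,Z_s)-F^*(b_s)\big)\,ds
\]
is a supermartingale. By \eqref{gap}, $S^0$ is a martingale. So $(S^h-S^0)/h$ is a supermartingale for $h>0$ and a submartingale for $h<0$. By Theorem \ref{t:hjb}, $U$ is $C^1$ in time, with $\dt U=-w$. Both quotients therefore converge boundedly to the same process, $-w(\tau_r,Z_r)-\int_0^r\gamma_s\,(b\fL f)(\tau_s,Z_s)\,ds$. This limit is a martingale.
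\end{proof}

\begin{proof}[Proof of Theorem \ref{t:fp}]
\step{Step 1. The inverse clock is unique} Fix $\eta>0$. Let $X$ be a L\'evy process with generator $\fL$ and $X_0\sim m_0$. Put $j(t,x)=1/\max\{b(t\wedge T,x),\eta\}$ and consider, path by path,
\begin{equation}\label{ode}
\tau'_r=j(\tau_r,X_r),\qquad\tau_0=0 .
\end{equation}
Approximate $j$ from below and from above by its inf- and sup-convolutions in $t$. The approximate equations are Lipschitz in $\tau$. Their solutions are adapted to $X$, are monotone in the approximation parameter, and bracket every solution of \eqref{ode}. Their limits $\tau^-\le\tau^+$ are therefore the minimal and the maximal solution of \eqref{ode}, and they are adapted measurable functionals of $X$. Let
\[
r_*=\inf\big\{r:\ \tau^+_r\ge T'\ \text{ or }\ \min_\pm b(\tau_r^\pm,X_r)\le\eta\big\}.
\]
We claim that $\tau^+=\tau^-$ on $[0,r_*]$ almost surely.

For $r<r_*$ we have $(\tau^\pm)'=1/b(\tau^\pm,X)$. By It\^o's formula, Lemma \ref{l:wmart} applies to $(\tau^\pm,X)$ stopped at $r_*$, with $\gamma_rb_r=1_{\{r<r_*\}}$. Hence the two processes
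\[
w(\tau^\pm_r,X_r)+\int_0^r\fL f(\tau_s^\pm,X_s)\,ds,
\]
stopped at $r_*$, are martingales. Both start from $w(0,X_0)$. For $r\le r_*$ put
\[
\Delta_r=\tau_r^+-\tau_r^-,\qquad V_r=w(\tau_r^-,X_r)-w(\tau_r^+,X_r)+C_0\Delta_r .
\]
Then $\Delta\ge0$, and $V\ge0$ by \eqref{oneside}. Let $y(r)=\E\Delta_{r\wedge r_*}$. Since $\fL f$ is Lipschitz in time, the martingale property gives
\[
\E V_{r\wedge r_*}\le C_0\,y(r)+C\int_0^ry(s)\,ds .
\]
On the compact set $\{|z|\le\|\fL u\|_\infty:F'(z)\ge\eta\}$, both $F'$ and the inverse of $F$ are Lipschitz. So on $\{b\ge\eta\}$ the function $1/b$ is a Lipschitz function of $w$. For a.e. $r<r_*$ we obtain
\[
\Delta_r'\le C_\eta\,|w(\tau_r^+,X_r)-w(\tau_r^-,X_r)|\le C_\eta(V_r+C_0\Delta_r).
\]
Because $V$ and $\Delta$ are non-negative, it follows that
\[
y(r)\le C_\eta\int_0^r\big(\E V_{s\wedge r_*}+C_0\,y(s)\big)\,ds\le C\int_0^r\Big(y(s)+\int_0^sy\Big)\,ds .
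\]
Gronwall's lemma gives $y=0$, which proves the claim.

\step{Step 2. Uniqueness while $b>\eta$} Let $Z$ be a martingale solution, and put
\[
\rho_\eta=\inf\{t:b(t,Z_t)\le\eta\}\wedge T',\qquad\theta_t=\int_0^tb(s,Z_s)\,ds .
\]
Then $\theta$ is strictly increasing on $[0,\rho_\eta]$. Let $\tau$ be its inverse on $[0,\theta_{\rho_\eta}]$. Set $X_r=Z_{\tau_r}$ on this interval, and continue $X$ with the increments of an independent L\'evy process. By optional sampling, $X$ solves the martingale problem for $\fL$. It is therefore a L\'evy process with $X_0\sim m_0$.

On $[0,\theta_{\rho_\eta}]$ the function $\tau$ solves \eqref{ode}. So $\tau^-\le\tau\le\tau^+$, and by Step 1 the three functions coincide up to time $r_*\wedge\theta_{\rho_\eta}$. By right-continuity, the conditions that define $r_*$ and $\rho_\eta$ hold at those times, and they fail at all earlier times. Hence $r_*=\theta_{\rho_\eta}$. Thus $Z_{\cdot\wedge\rho_\eta}$ is a fixed measurable functional of $X$, and its law is the same for all martingale solutions.

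\step{Step 3. The process reaches $\{b=0\}$ without a further jump} Let $\phi\in C_c^\infty(\R^d)$, and let $\rho\le\rho'$ be stopping times. The martingale property for $\phi$ and $\phi^2$ gives
\begin{equation}\label{qlc}
\E|\phi(Z_{\rho'})-\phi(Z_\rho)|^2\le C_\phi\,\E\int_\rho^{\rho'}b(s,Z_s)\,ds .
\end{equation}
Let $\rho_0$ be the increasing limit of $\rho_\eta$ as $\eta\downarrow0$. By \eqref{qlc}, $Z_{t\wedge\rho_\eta}\to Z_{t\wedge\rho_0}$ in probability, for every $t\le T'$. So the law of $Z_{t\wedge\rho_0}$ is the same for all martingale solutions. Since $b$ is continuous, we also get $b(\rho_0,Z_{\rho_0})=0$ on $\{\rho_0<T'\}$.

\step{Step 4. The process stays there} If $b$ has no zeros, then $\rho_0=T'$ and we are done. Otherwise, note that $b=0$ exactly where $w=\min F$. Let $\mathcal O$ be an open neighbourhood of $\{b=0\}$ on which $\fL f\ge0$, and let
\[
\rho'=\inf\{t\ge\rho_0:(t,Z_t)\notin\mathcal O\}\wedge T' .
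\]
Apply Lemma \ref{l:wmart} with $\tau_r=r\wedge T'$. For every stopping time $\rho$ between $\rho_0$ and $\rho'$ it gives
\[
\E\,w(\rho,Z_\rho)\le\E\,w(\rho_0,Z_{\rho_0}).
\]
On $\{\rho_0=T'\}$ the two random variables are equal. On $\{\rho_0<T'\}$ the second one equals $\min F$. Hence $w(\rho,Z_\rho)=\min F$, that is, $b(\rho,Z_\rho)=0$, a.s. on $\{\rho_0<T'\}$.

The choice $\rho=\rho'$ shows that $(\rho',Z_{\rho'})\in\mathcal O$ on this event. This forces $\rho'=T'$. The choice $\rho=t\vee\rho_0$ then shows that $\int_{\rho_0}^{T'}b(s,Z_s)\,ds=0$ a.s. By \eqref{qlc}, $Z_t=Z_{t\wedge\rho_0}$ a.s. for every $t\le T'$. By Step 3, the law of $Z_t$ is uniquely determined.
\end{proof}

\end{document}
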